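\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Res{\mathrm{Res}}
\newcommand\EF{\mathrm{EF}}
\newcommand\PV{\mathrm{PV}}
\newcommand\imp{\mathrm{Imp}}
\newcommand\nimp{\mathrm{NImp}}
\newcommand\ores{\Sigma^p_i\textrm{-}\nimp(\Res)}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Succ{\mathrm{Succ}}
\newcommand\ang[1]{\langle #1 \rangle}
\newcommand\seq{\longrightarrow}
\newcommand\cP{\mathcal{P}}
\def\Krajicek{Kraj\'{\i}\v{c}ek}

\title{Quantified propositional calculi \\ and implicit proofs, narrow and wide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An implicit proof is a circuit describing an exponentially long proof, together with a short proof that the description is correct. Pudl\'ak and Thapen showed that the quantified propositional calculus $G_{i+1}$ is equivalent to implicit $G_i$, provided that the long proof is \emph{narrow}, that is, has lines of polynomial size. We determine what happens without this restriction. Implicit Frege is equivalent to the full calculus~$G$. For $i\ge1$, implicit depth-$i$ Frege is equivalent to $G_{i+1}$, and implicit $G_i$ is the strongest proof system which is provably sound in the second-order theory $V^{i+1}_2$. We also strengthen the narrow result: it holds with treelike $G_i$, and it holds with resolution if the circuit has $\Sigma^p_i$ oracle gates.
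\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\Krajicek~\cite{K04} introduced a way to build a new proof system from a given system~$Q$. An \emph{implicit} $Q$-proof of $\phi$ consists of a circuit $C$, which describes a $Q$-proof of $\phi$ that may be exponentially long, and an ordinary proof $\Pi$ that the description is correct. We call this system $\imp(Q)$. We always take $\Pi$ to be in resolution; extended Frege, EF, would give an equivalent system. In the \emph{narrow} version $\nimp(Q)$ the circuit outputs a whole line at a time, so that lines have polynomial size. By contrast we call unrestricted implicit proofs \emph{wide}.

Few of these systems have been identified. Let $P\le_p Q$ mean that $Q$ polynomially simulates $P$ on quantifier-free tautologies. Say that $Q$ \emph{corresponds} to a theory $T$ if $T$ proves that $Q$ is sound, and $P\le_p Q$ for every $P$ which $T$ proves sound. This determines $Q$ up to polynomial equivalence. \Krajicek\ showed that implicit EF corresponds to $V^1_2$, and Wang~\cite{wang} that a form of implicit treelike resolution is equivalent to EF. Let $G$ be the quantified propositional calculus and $G_i$ its fragment with $\Sigma^q_i$ formulas, so that $G_0$ is a Frege system. Pudl\'ak and Thapen~\cite{PT} recently proved
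\begin{equation}\label{eq:PT}
G_{i+1}\equiv_p\nimp(G_i)\ \textrm{ for } i\ge1,
\qquad\textrm{and}\qquad G_1\equiv_p\nimp(\Res).
\end{equation}
The second equivalence was found independently by Fleming, Grosser, Pitassi and Robere~\cite{FGPR}.

These papers raise several questions. Fleming et al.\ ask for a characterization of implicit Frege, and pose the problem whether the implicit bounded-depth Frege systems match the fragments of~$G$. Pudl\'ak and Thapen would like to identify $G_{i+1}$ with implicit resolution in which the circuit has a $\Sigma^p_i$ oracle, but leave open how to define such a system so that resolution can reason about the oracle.

Our two main results answer these questions. Let $G_i^*$ be treelike $G_i$, and let $F_d$ be the Frege system with lines of depth $d$, where a clause has depth one. The oracle system is defined in Section~\ref{sec:oracle-def}.

\begin{theorem}\label{the:levels}
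For every $i\ge1$,
\[
G_{i+1}\ \equiv_p\ \nimp(G_i^*)\ \equiv_p\ \imp(F_i)\ \equiv_p\ \ores .
\]
\end{theorem}

\begin{theorem}\label{the:wide}
$\imp(G_0)\equiv_p G$. For every $i\ge1$, $\imp(G_i)$ corresponds to $V^{i+1}_2$.
\end{theorem}

The first equivalence in Theorem~\ref{the:levels} strengthens~(\ref{eq:PT}), whose proof by cut-elimination relies on sharing subproofs. The second identifies the systems in the problem of~\cite{FGPR}. With our convention, depth $d$ gives $G_{d+1}$, rather than $G_d$ as in their formulation. In particular $F_1$, which is essentially resolution with clauses that may contain repeated constants, already gives $G_2$. This makes exact a warning in~\cite{PT} that padding clauses may change the strength of implicit resolution.

Theorem~\ref{the:wide} removes the restriction to narrow proofs at every level. By~(\ref{eq:PT}), $\nimp(G_i)$ corresponds to the theory $T^{i+1}_2$. So for $i\ge1$ the effect of wide lines is exactly to replace induction for $i+1$ alternations of number quantifiers with induction for $i+1$ alternations of set quantifiers.

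The strength of an implicit system can depend on the presentation of $Q$~\cite{khaniki}. In~\cite{K04} the circuit describes a run of a verifier for $Q$. We follow~\cite{PT,FGPR} in letting it describe the proof itself, in a format that can be checked locally. Our results about wide proofs refer to the format in Section~\ref{sec:wide-def}, in which every formula is written out in full.

We build on several earlier ideas. Skelley and Thapen~\cite{ST} characterized the search problems of $T^{i+1}_2$ by game induction, and related them to reflection for large bounded-depth proofs. Game induction is connected with $G_{i+1}$ in both~\cite{PT} and~\cite{FGPR}. Beckmann and Buss~\cite{BB} showed that finding an error in a large Frege proof of a contradiction is complete for the search problems of $U^1_2$, which is the search-problem counterpart of our result on implicit Frege. From~\cite{PT,FGPR} we take the device of treating each truth assignment separately.

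\bigskip

The paper is organized as follows. Section~\ref{sec:systems} fixes the calculi and lists the results we quote. In Section~\ref{sec:implicit} we define the implicit systems and prove the easy direction of Theorem~\ref{the:levels}, namely

\begin{lemma}\label{lem:easy}
For $i\ge1$, $G_{i+1}$ polynomially simulates $\nimp(G_i^*)$, $\imp(F_i)$ and $\ores$.
\end{lemma}

Section~\ref{sec:three} contains the three converse simulations, which all start from the same sequence of games. Section~\ref{sec:frege} proves the first part of Theorem~\ref{the:wide}. Section~\ref{sec:second} proves the second part, by a translation of second-order proofs which removes one set quantifier as it goes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof systems}\label{sec:systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The systems $G$, $G_i$ and $F_d$}

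Formulas are built from variables and the constants $\top,\bot$ using $\neg$, connectives $\bigwedge,\bigvee$ of any positive arity, and propositional quantifiers. The calculus $G$ has the axioms $A\seq A$, \ $\seq\top$ \ and \ $\bot\seq$, and the following rules.
\begin{itemize}
\item The structural rule derives $\Gamma'\seq\Delta'$ from $\Gamma\seq\Delta$ if every formula of $\Gamma$ occurs in $\Gamma'$ and every formula of $\Delta$ occurs in $\Delta'$. It covers weakening, exchange, contraction and repetition, and we often use it silently.
\item We have cut and the usual rules for connectives. The rules $\bigwedge$-right and $\bigvee$-left have one premise for each argument.
\item We have the usual quantifier rules. In $\exists$-right and $\forall$-left the bound variable is instantiated by a quantifier-free formula.
\end{itemize}
A proof of $\phi$ ends with $\seq\phi$. In $G_i$ all formulas are $\Sigma^q_i$. The $G_i$ proofs that we construct contain only prenex formulas, so they also meet the syntactic restrictions of~\cite{PT}. In narrow proofs we take the connectives to be binary.

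For $d\ge1$, the system $F_d$ allows only quantifier-free formulas, with negation applied only to variables and with at most $d-1$ nested connectives $\bigwedge,\bigvee$. Sequents may have any length, so a line has depth $d$ when read as a disjunction. We treat $F_d$ and resolution, $\Res$, as refutation systems: a proof of a DNF $\phi$ derives the empty sequent, or clause, from the clauses of $\neg\phi$. Simulations involving these systems concern DNFs. Resolution includes the weakening rule.

\subsection{Discharging definitions}\label{sec:discharge}

A \emph{definition} of variables $v_1,\dots,v_k$ is a list $E$ of formulas $v_j\leftrightarrow\beta_j$, where $\beta_j$ is quantifier-free and contains none of $v_j,\dots,v_k$. For example, a circuit gives a definition of variables for its gates.

Suppose we have derived $E,\Gamma\seq\Delta$, and no $v_j$ occurs in $\Gamma$ or $\Delta$. Then we can derive $\Gamma\seq\Delta$. For $j=k,\dots,1$ we apply $\exists$-left to $v_j$ and cut with $\seq\exists v(v\leftrightarrow\beta_j)$. This last sequent follows from $\beta_j\seq\top\leftrightarrow\beta_j$ and $\seq\bot\leftrightarrow\beta_j,\beta_j$ by two $\exists$-rights and a cut. We call this \emph{discharging}~$E$. It is a treelike derivation of $O(k)$ steps, which uses the given sequent once and introduces only $\Sigma^q_1$ formulas.

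This is the standard method by which $G_1^*$ simulates EF~\cite{K95}. An EF proof of a quantifier-free sequent gives a treelike $G_0$ proof of it with the extension axioms added to the antecedent, and these are then discharged.

\subsection{Bounded arithmetic}

All theories are in the language of PV, with a symbol for each polynomial time function. Besides $S^k_2$ and $T^k_2$ we use Buss's second-order theories $U^1_2$ and $V^k_2$~\cite{buss-book,K95}. These have set variables, which occur in atomic formulas $X(t)$. A formula is $\Sigma^{1,b}_0$ if its only quantifiers are bounded number quantifiers. By the usual prenexing arguments, $V^k_2$ can be axiomatized over PV by comprehension
\begin{equation}\label{eq:comp}
\exists X\,\forall z{\le}t\,(X(z)\leftrightarrow\psi(z))
\end{equation}
and induction for formulas $\forall Y_1\exists Y_2\dots QY_k\,\psi$, where in both cases $\psi$ is $\Sigma^{1,b}_0$.

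A \emph{counterexample} for a proof system $P$ is a triple $w=(\phi,\pi,\alpha)$ in which $\pi$ is a $P$-proof of $\phi$ and $\alpha$ is an assignment falsifying~$\phi$. Soundness of $P$ is the statement that there is no counterexample. We use the following known facts, where $\sigma$ is any quantifier-free first-order formula.
\begin{itemize}
\item[(A1)] If $S^1_2\vdash\forall w\,\sigma(w)$, then EF proofs of the propositional translations of $\sigma$ can be constructed in polynomial time, provably in $S^1_2$ \cite{cook,buss-book}.
\item[(A2)] For $k\ge1$, $G_k$ corresponds to $T^k_2$ \cite{KP}. The system $G$ corresponds to $U^1_2$ \cite{KT}. See also \cite[Chapter~9]{K95}.
\item[(A3)] $U^1_2$ defines the polynomial space functions, and has induction for bounded first-order formulas containing them. In particular it defines the $k$-th iterate of a polynomial time map on an interval, for $k$ in binary, and proves its recursion equations \cite{buss-book}.
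\item[(A4)] For $k\ge1$, $V^k_2\vdash\sigma(w)$ if and only if, for some term $t$, $S^k_2$ proves ``if $2^{t(w)}$ exists then $\sigma(w)$''. There is a $\sigma$ such that $\forall w\,\sigma(w)$ is provable in $V^k_2$ but not in $S^k_2$ \cite{K90}.
\end{itemize}

\subsection{Game induction}

Fix $i\ge1$. We consider relations $H_t(y_0,\dots,y_i)$, for $0\le t\le a$, whose arguments are $m$-bit strings called \emph{moves}. Let $Q_r$ be $\forall$ for even $r$ and $\exists$ for odd $r$, and put
\begin{equation}\label{eq:W}
W_t(y_0,\dots,y_r)\ :=\ Q_{r+1}y_{r+1}\dots Q_iy_i\ H_t(y_0,\dots,y_i).
\end{equation}
Given functions $g_0,\dots,g_i$, we say that two sequences of moves $y_{\le s}$ and $z_{\le s}$ are \emph{linked at $t$} if for all $r\le s$
\[
y_r=g_r(t,y_{<r},z_{\le r})\ \textrm{ for even } r,
\qquad
z_r=g_r(t,y_{\le r},z_{<r})\ \textrm{ for odd } r.
\]

\begin{theorem}[Skelley and Thapen \cite{ST}]\label{the:GI}
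Suppose $T^{i+1}_2\vdash\forall w\,\sigma(w)$, with $\sigma$ quantifier-free. Then there are $a$ (in binary), $m$ (in unary), relations $H_t$ and functions $g_r$, all computable in polynomial time with $w$ as a parameter, such that $S^1_2$ proves that $\neg\sigma(w)$ implies
\begin{itemize}
\item[\rm(G1)] $H_0(\bar y)$ and $\neg H_a(\bar y)$, for all $\bar y$;
\item[\rm(G2)] $H_t(\bar y)\rightarrow H_{t+1}(\bar z)$, whenever $t<a$ and $\bar y,\bar z$ are linked at $t$.
\end{itemize}
\end{theorem}

This is the provable reduction to the principle $\mathrm{GI}_{i+1}$, applied to a sentence with no existential quantifier, as in~\cite{PT}. The principle is sometimes stated with explicit winning strategies for the first and last games. To obtain (G1), add a constant game at each end and use the strategies as the functions~$g_r$.

By (A2) we may take $\sigma(w)$ to say that $w=(\phi,\pi,\alpha)$ is not a counterexample for $G_{i+1}$. We fix the resulting games for use in Section~\ref{sec:three}. By padding, we may assume that $a$ and $m$ do not depend on~$\alpha$.

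%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Narrow, wide and oracle implicit proofs}\label{sec:implicit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In each of our systems a circuit $C$ computes the cells of a large \emph{table}. The table is a correct proof of $\phi$ if it passes a family of \emph{tests}, each of which runs in polynomial time and reads a few cells. We index cells and tests by strings of the same length, padding if necessary, and let test $u$ begin by reading cell~$u$. The \emph{checker} is the circuit which on input $u$ runs test $u$, using copies of $C$ to read cells. The CNF $\neg\gamma_{C,\phi}$ has a variable for each input and gate of the checker, clauses defining each gate, and a clause saying that the test fails. An implicit proof of $\phi$ is a pair $(\Pi,C)$ in which $\Pi$ is a resolution refutation of $\neg\gamma_{C,\phi}$.

\subsection{Narrow proofs}

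Here we use the definition in~\cite{PT}. Cell $u$ contains line $u$, the name of a rule, and the numbers of the premises. Test $u$ checks that the premises precede $u$, that the inference is correct and that the last line is as required. In $\nimp(G_i^*)$, each line other than the last also names the one line which uses it. The tests check that these names agree with the premise pointers, and that the premises of an inference are distinct.

\subsection{Wide proofs}\label{sec:wide-def}

We write a formula by listing the nodes of its tree in prefix order. The \emph{entry} for a node $p$ contains its label, the size $s_p$ of its subtree, and the distance back to its parent, which is ignored at the root. A bound variable is labelled with the distance back to its quantifier. Thus the subformula at $p$ occupies the interval $[p,p+s_p)$, and we copy it by copying entries.

For each line, the table has cells giving the lengths of the two cedents and every entry of every formula. Principal and auxiliary formulas come last in their cedents. Further cells give the rule, the premises, and the following data:
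\begin{itemize}
\item for $\bigwedge$-right and $\bigvee$-left, the premise belonging to the argument at each position;
\item for $\bigwedge$-left and $\bigvee$-right, the position of the argument used;
\item for the structural rule, the place in the conclusion of each formula of the premise;
\item for a quantifier rule, the variable or constant that instantiates the bound variable.
\end{itemize}
So in wide proofs we instantiate only with variables and constants. In wide $G_i$ proofs we also require formulas to be prenex. Neither restriction affects Theorem~\ref{the:wide}; see the remark after Lemma~\ref{lem:V-sound}.

Correctness is now a universal statement about a constant number of cells at a time. The tests for a formula check that intervals are nested or disjoint, that the parent of a node is the nearest earlier node whose interval contains it, and that labels and sizes fit together. The restrictions on depth and quantifier prefix forbid certain tuples of nodes. The tests for an inference check that premises come earlier, compare corresponding entries, and check that no entry of the conclusion is the eigenvariable. This defines $\imp(G_i)$ for $i\ge0$ and $\imp(F_d)$ for $d\ge1$.

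\subsection{Oracle gates}\label{sec:oracle-def}

An \emph{oracle gate} receives a string, its \emph{query}, and returns one bit, its \emph{answer}. All queries in a circuit are padded to the same length. A query is \emph{legal} if it is a sentence consisting of a $\Sigma_i$ prefix of Boolean quantifiers, with possibly empty blocks, followed by a Boolean circuit. The intended answer is 1 exactly for the true legal queries, which form a $\Sigma^p_i$-complete set.

A small CNF cannot be expected to say that the answers are the intended ones. We ask only that they do not visibly contradict each other.

\begin{definition}
The system $\ores$ is defined like $\nimp(\Res)$, except that $C$ may contain oracle gates. These have no defining clauses in $\neg\gamma_{C,\phi}$. Instead the CNF asserts the following about the oracle gates of the checker.
\begin{itemize}
\item[(O1)] Two gates with the same query have the same answer.
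\item[(O2)] A legal query with no quantifiers is answered by the value of its circuit.
\item[(O3)] If three gates have legal queries $\exists x\,\psi(x)$, $\psi(0)$ and $\psi(1)$, then the first answer is the disjunction of the other two. The same holds for $\forall$ and conjunction.
\end{itemize}
For queries $\bar q,\bar q'$ with answers $b,b'$, we write (O1) using gates $d_j=q_j\oplus q'_j$ and the clauses $\bigvee_jd_j\vee\neg b\vee b'$ and $\bigvee_jd_j\vee b\vee\neg b'$. Each instance of (O2) and (O3) is evaluated by an ordinary subcircuit and asserted by a unit clause. We count all these gates as part of the checker.
\end{definition}

The CNF is constructible in polynomial time, and $\Pi$ is an ordinary resolution refutation. The intended answers satisfy (O1)--(O3), so if $\Pi$ exists then $C$, with the intended oracle, describes a correct refutation. Hence this is a proof system in the usual sense of Cook and Reckhow.

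\subsection{Constructing implicit proofs}\label{sec:uniform}

Without oracle gates the next lemma is known \cite{K04,wang,PT}.

\begin{lemma}\label{lem:transfer}
Let $I$ be any of the implicit systems above. Suppose that a polynomial time function maps each $P$-proof of a formula $\phi$ to a circuit $C$ such that, provably in $S^1_2$, the CNF $\neg\gamma_{C,\phi}$ for $I$ is unsatisfiable. Then $P\le_p I$.
\end{lemma}

\begin{proof}
Apply (A1) and substitute the bits of the given $P$-proof. In polynomial time we obtain an EF refutation of $\neg\gamma_{C,\phi}$, and hence an extended resolution refutation~$\Pi$.

Let $D$ be the checker for $C$, and let $D'$ be $D$ with one more gate for each extension variable of~$\Pi$. Let $C'$ run both $C$ and $D'$ on its input, and return the output of $C$. Then $\neg\gamma_{C',\phi}$ contains a copy of $\neg\gamma_{C,\phi}$, on an outer copy of~$D$. Since test $u$ reads cell $u$, it also contains the gate clauses of an inner copy of $D'$ with the same input~$u$.

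Resolution derives, gate by gate, that corresponding gates of the two copies of $D$ are equal. At an oracle gate it first derives $\neg d_j$ for every $j$ and then uses (O1). So all clauses of $\neg\gamma_{C,\phi}$ can be derived for the inner copy. There the extension axioms of $\Pi$ are gate clauses, and $\Pi$ becomes a resolution refutation.
\end{proof}

Call a family of derivations \emph{uniform} if a polynomial time function computes each cell from its index and the parameters of the family, and $S^1_2$ proves that all tests are passed, under whatever assumption on the parameters is in force. A derivation may have \emph{hypotheses}, which are just lines marked as needing no justification.

We build uniform derivations mainly by \emph{concatenation}. Suppose that $D_j$, for $j<K$, is a uniform family, where $K$ is given in binary. We pad its members by repetition to a common length $L$, and put line $\ell$ of $D_j$ in position $jL+\ell$. A hypothesis can be turned into a repetition of an earlier line, provided that we can compute the number of that line and prove that the two sequents have the same entries. Every test of the new table is then either a test of a single $D_j$ or part of such a comparison. So the result is uniform, and \emph{no induction on $j$ is needed} to show this. We will describe the blocks and the links between them, and omit the arithmetic on addresses.

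The following lemma isolates an argument used for resolution in \cite{PT,FGPR}.

\begin{lemma}\label{lem:wrap}
Let $Q$ be $F_d$ or $G_i$, with $d\ge1$ and $i\ge0$. Suppose that there is a uniform $Q$-derivation of the empty sequent from the logical axioms, with parameter $w$, under the assumption that $w$ is a counterexample for~$P$. Then $P\le_p\imp(Q)$.
\end{lemma}

\begin{proof}
Work in $S^1_2$, and let $\pi$ be a $P$-proof of $\phi$. For an assignment $\alpha$, let $C_\alpha$ list the literals which are false under~$\alpha$. We make one block for each $\alpha$, ending with $\seq C_\alpha,\phi$ if $Q$ is $G_i$, and with $\seq C_\alpha$ if $Q$ is $F_d$.

If $\alpha$ satisfies $\phi$, the block is the short proof that evaluates $\phi$, or for $F_d$ a weakening of a clause of $\neg\phi$ falsified by~$\alpha$. Otherwise $(\phi,\pi,\alpha)$ is a counterexample, and the block is the given derivation followed by a weakening. We concatenate the blocks, and remove the literals by a complete binary tree of cuts. Lemma~\ref{lem:transfer} now applies.
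\end{proof}

\subsection{$G_{i+1}$ simulates the three systems}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
By (A2) it is enough to prove each system sound in $T^{i+1}_2$. Let $(\Pi,C)$ be a proof of $\phi$. The theory proves that resolution is sound, so $\neg\gamma_{C,\phi}$ is unsatisfiable.

For $\nimp(G^*_i)$ the argument is that of~\cite{PT}. All tests are passed, and we use induction on $k$ for the $\Pi^b_{i+1}$ formula ``the first $k$ lines are true under all assignments''.

For $\imp(F_i)$, suppose that $\alpha$ satisfies $\neg\phi$, and give all other variables the value~0. Let $\Tr_0(p)$ say that node $p$ is a true literal or constant. Let $\Tr_{k+1}(p)$ say that either $\Tr_0(p)$, or $p$ is a disjunction and some child satisfies $\Tr_k$, or $p$ is a conjunction and all children do. Then $\Tr_k$ is a Boolean combination of $\Sigma^b_k$ formulas. By induction on the standard number $k$, the theory proves that $\Tr_k$ agrees on copies of a formula, and agrees with $\Tr_{k+1}$ on formulas of depth at most~$k$. So $\Tr_{i-1}$ respects the connectives throughout the proof, and every rule preserves truth. Truth of a sequent is $\Sigma^b_i$. Hence ``the first $k$ lines are true'' is $\Pi^b_{i+1}$, and induction shows that the empty sequent is true, a contradiction.

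For $\ores$, the intended oracle has a $\Sigma^b_i$ definition which provably satisfies (O1)--(O3). The theory proves that a circuit with this oracle has a unique computation on each input, and being such a computation is a $\Sigma^b_{i+1}$ property. Applied to the checker, this shows that the table computed with the intended oracle passes all tests. Given $\alpha$ satisfying $\neg\phi$, we use induction on $k$ for the $\Pi^b_{i+1}$ formula ``every computation of $C$ on an input below $k$ outputs a clause true under~$\alpha$''.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three simulations of $G_{i+1}$}\label{sec:three}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we complete the proof of Theorem~\ref{the:levels}. Given a counterexample for $G_{i+1}$, conditions (G1) and (G2) show that $W_0(y_0)$ always holds, that $W_a(y_0)$ never does, and that
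\begin{equation}\label{eq:step}
W_t(g_0(t,z_0))\rightarrow W_{t+1}(z_0).
\end{equation}
Each construction writes out the resulting induction on~$t$. The first move is represented by free variables or by part of a line number. The other $i$ moves are handled by quantifiers, by large connectives, or by the oracle.

\subsection{Treelike proofs}

\begin{theorem}
$G_{i+1}\le_p\nimp(G_i^*)$ for $i\ge1$.
\end{theorem}

\begin{proof}
Let $\pi$ be a $G_{i+1}$ proof of $\phi(\bar x)$. With $\phi$ and $\pi$ fixed, $H$ and the functions $g_r$ are computed by circuits which read $\alpha$ from the variables $\bar x$. We suppress $\bar x$ from the notation.

\paragraph{Step 1.} We express $W_t(y_0)$ by a formula. Let $K(\bar t,\bar y,\bar e)$ be the conjunction of the gate definitions of the circuit for $H$, where $\bar e$ are variables for the gates and $e_{\rm out}$ is the output. Let $M(\bar t,\bar y,\bar e)$ be $K\wedge e_{\rm out}$ if $i$ is odd, and $K\rightarrow e_{\rm out}$ if $i$ is even. Put
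\[
B(\bar t,y_0)\ :=\ \exists y_1\forall y_2\dots Q_i y_i\,Q_i\bar e\ M(\bar t,\bar y,\bar e).
\]
This is a prenex $\Sigma^q_i$ formula. From now on we count $\bar e$ as part of the last move. Let $\Succ(\bar t,\bar t')$ be a quantifier-free formula expressing that $t<a$ and $t'=t+1$.

\paragraph{Step 2.} Let $E_r$ be the definition given by the circuit for $g_r$. It defines $y_r$ if $r$ is even and $z_r$ if $r$ is odd, together with new variables for the internal gates. Let $E_i$ also define the computation of $H$ that belongs to this move. That is, it defines $\bar e$ from $\bar t,\bar y$ if $i$ is even, and $\bar e'$ from $\bar t',\bar z$ if $i$ is odd. We construct, in polynomial time, ordinary $G_i^*$ proofs of
\begin{align}
&\seq B(0,y_0),\ \phi \label{eq:T0}\\
\Succ(\bar t,\bar t'),\ E_0,\ B(\bar t,y_0)&\seq B(\bar t',z_0),\ \phi \label{eq:T1}\\
B(a,y_0)&\seq\phi. \label{eq:T2}
\end{align}

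If $\phi(\bar x)$ is false then $(\phi,\pi,\bar x)$ is a counterexample. So (G2) and (A1) give an EF proof, and thus a $G_1^*$ proof, of
\[
\Succ(\bar t,\bar t'),\ E_0,\dots,E_i,\ M(\bar t,\bar y,\bar e)\seq M(\bar t',\bar z,\bar e'),\ \phi.
\]
We introduce the quantifiers for $r=i,\dots,1$ in turn. If $r$ is odd, we first apply $\exists$-right to $z_r$. The variables defined by $E_r$ now occur only in $E_r$, so we discharge it. After this $y_r$ occurs only in the last formula of the antecedent, and we apply $\exists$-left to it. If $r$ is even, we apply $\forall$-left to $y_r$, discharge $E_r$, and apply $\forall$-right to $z_r$. This gives~(\ref{eq:T1}).

For (\ref{eq:T0}), condition (G1) gives a $G_1^*$ proof of $E\seq M(0,\bar y,\bar e),\phi$, where $E$ defines $\bar e$ as the computation of $H$ if $i$ is odd, and is empty otherwise. We quantify the last move, discharge $E$, and quantify $y_{i-1},\dots,y_1$. For (\ref{eq:T2}) we do the same, starting from $E,M(a,\bar y,\bar e)\seq\phi$, where now $E$ defines $\bar e$ if $i$ is even.

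None of the variables $\bar t,\bar t',y_0,z_0$ is an eigenvariable in these proofs.

\paragraph{Step 3.} Take two disjoint tuples of $m$ new variables. Let $p_t$ be the first tuple for even $t$ and the second for odd $t$. The long proof derives in turn the sequents
\[
L_t:\quad \seq B(t,p_t),\ \phi \qquad (t=0,\dots,a),
\]
where the bits of $t$ are written as constants. We get $L_0$ from~(\ref{eq:T0}).

The block that derives $L_{t+1}$ starts with the proof of~(\ref{eq:T1}), in which we substitute $t,t+1,p_t,p_{t+1}$ for $\bar t,\bar t',y_0,z_0$. We prove the true variable-free formula $\Succ(t,t+1)$ and cut it out. A cut with $L_t$ then gives
\[
E_0\seq B(t+1,p_{t+1}),\ \phi.
\]
Here $E_0$ defines $p_t$ and some gate variables, none of which occurs in the succedent. We discharge it and obtain $L_{t+1}$. At the end we cut $L_a$ with~(\ref{eq:T2}), with $p_a$ in place of $y_0$, and obtain $\seq\phi$.

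Each block is a tree of polynomial size which uses $L_t$ exactly once. So the whole proof is narrow and treelike, and the pointers in both directions are computable in polynomial time.

Finally, regard the data produced in Steps 1 and 2 as a proof of $\phi$ in an intermediate system $P$, whose verifier checks the three proofs and the conditions on variables used above. We have shown $G_{i+1}\le_pP$. Given a $P$-proof, $S^1_2$ verifies each block by elementary syntax, since substitution for variables other than eigenvariables preserves proofs. So $P\le_p\nimp(G_i^*)$ by Lemma~\ref{lem:transfer}.
\end{proof}

The extra quantifier is therefore gained from the exponential height of the proof, and not from reusing lines. Indeed, suppose that each line of a narrow implicit $G_i$ proof must carry a height, written in unary and greater than the heights of its premises. Then soundness follows by $\Pi^b_{i+1}$ length induction on the height. It is thus provable in $S^{i+1}_2$, and by conservativity~\cite{buss-cons} in $T^i_2$. So $G_i$ already simulates such proofs.

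\subsection{Bounded-depth Frege}

\begin{theorem}
$G_{i+1}\le_p\imp(F_i)$ for $i\ge1$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:wrap}, so assume that we have a counterexample for $G_{i+1}$. Let $\Theta_t(y_{\le i})$ be the constant $\top$ or $\bot$, according to the value of $H_t(\bar y)$. For $2\le r\le i$ put
\[
\Theta_t(y_{<r}):=\bigvee_{y_r}\Theta_t(y_{\le r})\ \textrm{ for odd } r,
\qquad
\Theta_t(y_{<r}):=\bigwedge_{y_r}\Theta_t(y_{\le r})\ \textrm{ for even } r.
\]
These formulas are complete $2^m$-ary trees of depth at most $i-1$. An entry is computed by at most $i$ divisions with remainder and one evaluation of~$H$.

We claim that for $1\le r\le i$ there are uniform derivations of
\begin{equation}\label{eq:theta}
\Theta_t(y_{\le r})\seq\Theta_{t+1}(z_{\le r})
\end{equation}
for $t<a$ and sequences linked at $t$. For $r=i$, by (G2) this is a weakening of $\bot\seq$ or of $\seq\top$. Suppose the claim holds for some $r\ge2$, and let $y_{<r},z_{<r}$ be linked. If $r$ is odd, then for each $y_r$ we compute the linked move $z_r$, derive~(\ref{eq:theta}), and apply $\bigvee$-right to get $\Theta_t(y_{\le r})\seq\Theta_{t+1}(z_{<r})$. We concatenate these $2^m$ derivations and apply $\bigvee$-left. If $r$ is even, then for each $z_r$ we compute $y_r$ and use $\bigwedge$-left, and we finish with $\bigwedge$-right. This proves the claim for $r-1$. The same recursion, starting from (G1), gives uniform derivations of $\seq\Theta_0(y_0,y_1)$ and $\Theta_a(y_0,y_1)\seq$.

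Now consider the sequents
\[
L_t(y_0):\quad \seq\Theta_t(y_0,0),\dots,\Theta_t(y_0,2^m-1).
\]
We make a block for each of them, in order of increasing $t$. We obtain $L_0(y_0)$ by weakening $\seq\Theta_0(y_0,0)$. The block for $L_{t+1}(z_0)$ starts from the earlier line $L_t(y_0)$, where $y_0=g_0(t,z_0)$, and adds all formulas of $L_{t+1}(z_0)$ by weakening. Then for $y_1=2^m-1,\dots,0$ it removes $\Theta_t(y_0,y_1)$ by a cut with~(\ref{eq:theta}) for $r=1$. The succedent of~(\ref{eq:theta}) is already present, at the place $z_1$ computed by $g_1$, so each intermediate sequent consists of $L_{t+1}(z_0)$ and an initial segment of $L_t(y_0)$.

Finally we remove the formulas of $L_a(0)$ one at a time, by cuts with $\Theta_a(0,y_1)\seq$. This gives the empty sequent. We have used a constant number of nested concatenations, so the derivation is uniform.
\end{proof}

\subsection{Resolution with an oracle}

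\begin{theorem}
$G_{i+1}\le_p\ores$ for $i\ge1$.
\end{theorem}

\begin{proof}
The refutation is essentially the one in the last section of~\cite{PT}. The new point is that the circuit asks extra queries, which do not affect its output but which let us prove it correct from (O1)--(O3) alone.

Assume that we have a counterexample, and regard the statements~(\ref{eq:W}) as legal queries, with the given moves substituted into the circuit for~$H$. Call a list of queries and answers \emph{consistent} if it satisfies (O1)--(O3).

\begin{claim}
There are polynomial time oracle procedures, with inputs $t$ and the first moves, for which $S^1_2$ proves the following. If the answers in a run are consistent, then
\begin{enumerate}
\item the answer to $W_0(y_0)$ is $1$, and the answer to $W_a(y_0)$ is $0$;
\item if $t<a$, $y_0=g_0(t,z_0)$ and the answer to $W_{t+1}(z_0)$ is $0$, then the answer to $W_t(y_0)$ is~$0$.
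\end{enumerate}
\end{claim}

\begin{proof}
The procedures remove one Boolean quantifier at a time, and always ask about both substitution instances. By (O3), at least one instance has the same answer as the quantified sentence. Both do if the sentence is existential with answer 0, or universal with answer~1.

For item 1, we keep following an instance with the same answer until no quantifier remains. By (O2) and (G1) the answer is as stated.

For item 2, suppose that $W_t(y_0)$ has answer 1 and $W_{t+1}(z_0)$ has answer~0. For $r=1,\dots,i$ we extend the two linked sequences, so that $W_t(y_{\le r})$ has answer 1 and $W_{t+1}(z_{\le r})$ has answer~0. If $r$ is odd, we find $y_r$ bit by bit, keeping the answer~1. We then compute $z_r$ using $g_r$ and substitute its bits one at a time into the second sentence. The quantifiers are existential, so the answer stays~0. If $r$ is even, we find $z_r$ keeping the answer 0, and then compute and substitute $y_r$. The quantifiers are universal, so the answer stays~1. When $r=i$, (O2) gives $H_t(\bar y)$ and $\neg H_{t+1}(\bar z)$, contradicting (G2).

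A run is a string of polynomial length, and these arguments are inductions along it. So they can be carried out in $S^1_2$.
\end{proof}

Given a $G_{i+1}$ proof $\pi$ of $\phi$, we arrange the refutation as in Lemma~\ref{lem:wrap}. We only need to describe the block which derives the clause $C_\alpha$ when $(\phi,\pi,\alpha)$ is a counterexample. It has a line for each pair $(t,z_0)$, in order of increasing $t$. To compute this line, $C$ asks the query $W_t(z_0)$. It also runs procedure~1 if $t$ is $0$ or $a$, and procedure~2 for $t-1$ and $z_0$ if $t>0$. If the answer to $W_t(z_0)$ is 1, the line repeats the first clause of $\neg\phi$. If it is 0, the line is the empty clause, justified as a repetition of line $(t-1,g_0(t-1,z_0))$. The block ends by weakening line $(a,0)$ to $C_\alpha$.

Reason in $S^1_2$ about a computation of the checker with consistent answers. If it tests a line $(t,z_0)$ which is the empty clause by the second case, then $t>0$ by item~1. By item~2 and (O1), the copy of $C$ that computes the premise also receives the answer 0, and outputs the empty clause. If it tests the last line of the block, then the copy of $C$ that computes line $(a,0)$ outputs the empty clause, by item~1. The other tests are passed whatever the answers are. So $\neg\gamma_{C,\phi}$ is unsatisfiable, and Lemma~\ref{lem:transfer} applies.
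\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Implicit Frege}\label{sec:frege}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two lemmas in this section show that $\imp(G_0)\equiv_pG$.

\begin{lemma}
$G\le_p\imp(G_0)$.
\end{lemma}

\begin{proof}
For a quantified Boolean sentence $A$ we define a variable-free formula $A^*$. If $A$ is quantifier-free, then $A^*$ is the constant giving its truth value. Otherwise $*$ commutes with an outermost connective, and
\[
(\exists x\,B(x))^*=B(\bot)^*\vee B(\top)^*,\qquad(\forall x\,B(x))^*=B(\bot)^*\wedge B(\top)^*.
\]
The size of $A^*$ does not depend on which constants occur in $A$, and is computed in binary by recursion on $A$. We find the entry at a given position by walking down $A$, comparing the position with these sizes and recording the values chosen for bound variables. By induction on the length of the walk, $S^1_2$ proves that $A^*$ is well formed and satisfies the defining equations entry by entry. It proves in the same way that
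\begin{equation}\label{eq:subst}
B(\beta)^*=B(c)^*
\end{equation}
if $\beta$ is a quantifier-free sentence with value $c$, since each occurrence of $\beta$ lies inside a maximal quantifier-free subformula.

Let $(\phi,\pi,\alpha)$ be a counterexample for $G$. For each line $S$ of $\pi$, in order, and each assignment $\rho$ to all free variables of $\pi$, we make a block that derives $(S\rho)^*$ from earlier blocks.
\begin{itemize}
\item Axioms, structural inferences and cuts translate into steps of the same kind. So do connective inferences whose principal formula contains a quantifier.
\item In the remaining connective inferences, the principal and auxiliary formulas become constants. If the principal formula becomes $\top$ on the right or $\bot$ on the left, we weaken an axiom. Otherwise there is a premise whose auxiliary formula becomes $\bot$ on the right or $\top$ on the left. We cut this out using an axiom, and weaken.
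\item By~(\ref{eq:subst}), $\exists$-right becomes $\vee$-right and $\forall$-left becomes $\wedge$-left.
\item An $\exists$-left or $\forall$-right inference with eigenvariable $b$ becomes $\vee$-left or $\wedge$-right. Its premises are the translations of the old premise under $\rho[b:=0]$ and $\rho[b:=1]$. The side formulas agree by the eigenvariable condition.
\end{itemize}
For $\rho$ extending $\alpha$, the last line of $\pi$ becomes $\seq\bot$. One more cut gives the empty sequent, and we apply Lemma~\ref{lem:wrap}.
\end{proof}

For the converse we must evaluate formulas whose depth, as well as size, may be exponential. That $U^1_2$ can do this is also the basis of the upper bound in~\cite{BB}. We give an argument for our format, using the logarithmic space algorithm of Lynch~\cite{lynch}.

\begin{lemma}
$\imp(G_0)\le_pG$.
\end{lemma}

\begin{proof}
By (A2) it is enough to prove soundness in $U^1_2$. Let $(\Pi,C)$ be a proof of $\phi$, so that the table passes all tests. Fix an assignment $\alpha$ to the variables of $\phi$, and give other variables the value~0.

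For each formula in the table we define a polynomial time map on \emph{states} $(p,\downarrow)$, $(p,0)$ and $(p,1)$, where $p$ is a node. If $p$ is a leaf with value $b$, then $(p,\downarrow)$ goes to $(p,b)$. Otherwise it goes to $(p+1,\downarrow)$, at the first child. Call the value 0 \emph{decisive} for a conjunction, and 1 decisive for a disjunction. If $q$ has parent $p$, then $(q,b)$ goes to
\begin{itemize}
\item $(p,1-b)$, if $p$ is a negation;
\item otherwise to $(p,b)$, if $b$ is decisive for $p$ or $q$ is the last child;
\item otherwise to $(q+s_q,\downarrow)$, at the next child.
\end{itemize}
The states $(p,b)$ at the root are fixed. By (A3) we may iterate this map and use induction for bounded statements about the iterates.

We claim that the run from $(p,\downarrow)$ reaches a state $(p,b)$ within $2s_p-1$ steps, visiting only proper descendants of $p$ on the way. We call this $b$ the value of~$p$. The proof is by induction on $s_p$. If $p$ is not a leaf, a second induction, on $q$, shows that if $q$ is a child of $p$ and no earlier child has a decisive value, then the run reaches $(q,\downarrow)$ within $2(q-p)-1$ steps. We apply this to the first child with a decisive value, or to the last child if there is none. This proves the claim. It also shows that the value of $p$ is the negation, conjunction or disjunction of the values of its children, according to its label.

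By induction on size, copies of a formula have the same value, and the value of $\phi$ is its usual value under~$\alpha$. Hence each rule preserves truth. By induction on line numbers all lines are true, so $\alpha$ satisfies~$\phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Implicit $G_i$ and second-order arithmetic}\label{sec:second}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $i\ge1$. We prove the second part of Theorem~\ref{the:wide}, beginning with the easy direction.

\begin{lemma}\label{lem:V-sound}
$V^{i+1}_2$ proves the soundness of $\imp(G_i)$.
\end{lemma}

\begin{proof}
By (A4) we may argue in $S^{i+1}_2$ and assume that the table computed by $C$ exists as a string. Resolution is sound, so the table passes all tests. It can therefore be converted, in time polynomial in its size, into an ordinary $G_i$ proof of~$\phi$. The soundness of $G_i$ is provable in $T^i_2\subseteq S^{i+1}_2$.
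\end{proof}

This argument works for any format whose tests imply, in $S^1_2$, that the table is a $G_i$ proof. So nothing is gained by extending our format to non-prenex formulas, or to instantiation by arbitrary quantifier-free formulas.

For the other direction we prove

\begin{theorem}\label{the:translation}
Suppose that $V^{i+1}_2\vdash\forall w\,\sigma(w)$, where $\sigma$ is an atomic first-order formula. Then there is a uniform $G_i$-derivation of the empty sequent, with parameter $w$, under the assumption $\neg\sigma(w)$.
\end{theorem}

If $V^{i+1}_2$ proves that $P$ is sound, we let $\sigma(w)$ say that $w$ is not a counterexample for $P$, and Lemma~\ref{lem:wrap} gives $P\le_p\imp(G_i)$. So this will complete the proof of Theorem~\ref{the:wide}.

\subsection{The arithmetical proof}

Call a formula \emph{short} if it consists of a $\Sigma_i$ prefix of set quantifiers, with possibly empty blocks, followed by a $\Sigma^{1,b}_0$ formula. Call it \emph{long} if its prefix instead consists of exactly $i+1$ alternating set quantifiers, beginning with~$\forall$. A long formula is not short, but has the form $\forall Y B(Y)$ with $B$ short.

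We formulate $V^{i+1}_2$ in the two-sorted sequent calculus, with the bounded quantifier rules of~\cite{buss-book}. Set quantifiers are instantiated only by set variables. The initial sequents are $A\seq A$ for atomic $A$, the quantifier-free first-order sequents provable in PV, the equality axioms $s=t,X(s)\seq X(t)$, and the comprehension axioms~(\ref{eq:comp}). Induction is the rule
\[
\frac{\Gamma,\ \forall YB(b,Y)\seq\Delta,\ \forall YB(b+1,Y)}{\Gamma,\ \forall YB(0,Y)\seq\Delta,\ \forall YB(t,Y)}
\]
for long formulas, with eigenvariable $b$.

By free-cut elimination~\cite{buss-handbook} there is a treelike proof $\cP$ of $\seq\sigma(w)$ in which every formula is short or long. Initial sequents contain only short formulas. We may assume that each eigenvariable occurs only above the inference it belongs to. The proof $\cP$ is a fixed finite object, and inductions on $\cP$ or on its formulas take place outside $S^1_2$.

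\subsection{Translating short formulas}

We use a version of the Paris--Wilkie translation~\cite{PW}. Its parameters are a number $N$ and values $\bar n$ for the free number variables, all in binary. Each set variable $X$ has propositional variables $p_{X,0},\dots,p_{X,N-1}$. An atomic first-order formula translates to its truth value. The formula $X(t)$ translates to $p_{X,t}$ if $t<N$, and to $\bot$ otherwise. The translation commutes with connectives, and
\begin{align*}
\ang{\forall z{\le}t\,A(z)}&:=\bigwedge_{z<N}\bigl(\ang{z>t}\vee\ang{A(z)}\bigr), &
\ang{\forall X A}&:=\forall p_{X,0}\dots\forall p_{X,N-1}\ang{A},\\
\ang{\exists z{\le}t\,A(z)}&:=\bigvee_{z<N}\bigl(\ang{z\le t}\wedge\ang{A(z)}\bigr), &
\ang{\exists X A}&:=\exists p_{X,0}\dots\exists p_{X,N-1}\ang{A}.
\end{align*}
If $A$ is short then $\ang A$ is a prenex $\Sigma^q_i$ formula. We let $z$ range up to $N$, rather than up to $t$, so that the shape of $\ang A$ does not depend on~$\bar n$. All arguments of a large connective then have the same size, and entries can be computed in polynomial time by division with remainder.

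In what follows, derivations are uniform in $N$ and $\bar n$ under the assumption that $N$ exceeds a suitable monotone term in~$\bar n$. We say that $X$ is an eigenvariable of a derivation if some $p_{X,j}$ is.

\begin{lemma}\label{lem:short}
The following have uniform $G_i$-derivations.
\begin{enumerate}
\item The translation of the conclusion of an inference with short principal and auxiliary formulas, from translations of its premises. The side formulas may be arbitrary, subject to the eigenvariable condition.
\item The translation of an initial sequent.
\item {\rm(Renaming)} The sequent $\Gamma\seq\Delta,\ang{B(Z)}$ from $\Gamma\seq\Delta,\ang{B(Y)}$, if $B$ is short and no variable $p_{Y,j}$ is free in the sequent to be derived.
\end{enumerate}
Their eigenvariables can be chosen to be new, except for the eigenvariable of the inference in item 1 and $Y$ in item 3.
\end{lemma}

\begin{proof}
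1. Structural rules, cuts and connective rules translate to themselves. A number variable which occurs in a premise but not in the conclusion, and is not an eigenvariable, is given the value~0. A set quantifier rule becomes $N$ propositional quantifier rules. The bounded universal rules are
\[
\frac{\Gamma,A(s)\seq\Delta}{\Gamma,\ s\le t,\ \forall z{\le}t\,A(z)\seq\Delta}
\qquad\qquad
\frac{\Gamma,\ b\le t\seq\Delta,A(b)}{\Gamma\seq\Delta,\ \forall z{\le}t\,A(z)}
\]
and we may assume $t<N$. In the first rule, if $s>t$ we weaken $\bot\seq$. Otherwise conjunct number $s$ is $\bot\vee\ang{A(s)}$, and we use $\vee$-left and $\bigwedge$-left. In the second rule we derive each conjunct and apply $\bigwedge$-right. For $z\le t$ we take the premise with $b=z$, cut out $\top$ and apply $\vee$-right. For $t<z<N$ the conjunct follows from $\seq\top$. The existential rules are dual.

2. Apart from comprehension, an initial sequent translates to a tautology of constant size, provably in $S^1_2$. For~(\ref{eq:comp}), take a new set variable $U$, and let $E$ be the definition consisting of $p_{U,z}\leftrightarrow\ang{\psi(z)}$ for $z<N$. From axioms, by $\vee$-right and $\bigwedge$-right, we derive
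\[
E\seq\ang{\forall z{\le}t\,(U(z)\leftrightarrow\psi(z))}.
\]
We then apply $\exists$-right $N$ times and discharge~$E$. The discharging is a concatenation of $N$ blocks of constant length.

3. Let $E$ consist of $p_{Y,j}\leftrightarrow p_{Z,j}$ for $j<N$. By induction on $B$, using item~1, we derive $E,\ang{B(Y)}\seq\ang{B(Z)}$ and $E,\ang{B(Z)}\seq\ang{B(Y)}$. We cut the first of these with the given sequent and discharge~$E$.
\end{proof}

\subsection{Eliminating long formulas}

Translating long formulas in the same way would give a $G_{i+1}$ proof. Instead we represent $\forall YB(Y)$ in a succedent by one instance with a new free variable, and in an antecedent by the right to use any instance as a hypothesis. A cut is then carried out by linking hypotheses to an earlier line. Similar ways of trading a quantifier for reuse of lines appear in \cite{K94,buss-insitu,PT}, and for cyclic proofs in~\cite{das}. Here it matters that linking does not copy the earlier derivation, so that we can afford exponentially many cuts in a row.

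Consider a sequent $S$ of $\cP$. Up to order it has the form
\[
\Gamma,\ \forall YA_1(Y),\dots,\forall YA_k(Y)\seq\Delta,\ \forall YB_1(Y),\dots,\forall YB_l(Y),
\]
where $\Gamma$ and $\Delta$ are short and the displayed formulas are long. Choose distinct set variables $Y_1,\dots,Y_l$ which do not occur in $\cP$. We call them \emph{representatives}, and define
\[
S^\circ:\quad\ang\Gamma\seq\ang\Delta,\ \ang{B_1(Y_1)},\dots,\ang{B_l(Y_l)}.
\]

\begin{lemma}\label{lem:long}
For every sequent $S$ of $\cP$ and every choice of representatives, $S^\circ$ has a uniform $G_i$-derivation from hypotheses of the form $\seq\ang{A_j(Z)}$. Here $Z$ is a set variable, each hypothesis is marked with $j$ and $Z$, and the number variables have the same values as in $S^\circ$.

The derivation involves a fixed finite number of set variables. Each of its eigenvariables is either an eigenvariable of the subproof of $\cP$ ending in $S$, or lies outside $\cP$ and is not one of $Y_1,\dots,Y_l$.
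\end{lemma}

Hypotheses are allowed to contain eigenvariables. On the other hand, the last condition ensures that no free variable of $S^\circ$ is an eigenvariable.

\begin{proof}
We use induction on $\cP$. Side formulas get the same representatives in the premises as in the conclusion. Eigenvariables outside $\cP$ can be renamed throughout a derivation, so we may always assume that they avoid any given finite set. With this understood, the last condition is preserved in each case below.

\paragraph{Short formulas.} Initial sequents, and inferences acting on short formulas, are handled by Lemma~\ref{lem:short}. If an inference has a number eigenvariable $b$, we concatenate the derivations for the required values of~$b$. Since $b$ does not occur in any $A_j$, their hypotheses have the right form.

\paragraph{Structural rules.} Weakening or contraction of a long formula on the left changes only the marks on hypotheses. Weakening on the right becomes weakening. For a contraction of $\forall YB_j(Y)$ on the right, we give the second copy a new representative $Y'$, rename $Y'$ to $Y_j$, and contract.

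\paragraph{Introducing a long formula.} If $\forall YB_j(Y)$ is introduced on the right from $B_j(X)$, we rename the eigenvariable $X$ to~$Y_j$. If $\forall YA_j(Y)$ is introduced on the left from $A_j(Z)$, we cut with the hypothesis $\seq\ang{A_j(Z)}$.

\paragraph{Cut on a long formula.} Let the cut formula be $\forall YB(Y)$, where we take $Y$ to be a new variable, and let $R$ be $S^\circ$ for the conclusion~$S$. Write $R+B(Z)$ for $R$ with $\ang{B(Z)}$ added to the succedent. One premise gives a derivation $D_1$ of $R+B(Y)$. The other gives a derivation $D_2$ of $R$, which may have extra hypotheses $\seq\ang{B(Z)}$.

Add the formulas of $R$ as side formulas to every line of $D_2$. The inferences remain valid, since $R$ contains no eigenvariable of $D_2$. Lines that were axioms, or hypotheses for some $A_j$, now follow from these by weakening. Each extra hypothesis has become $R+B(Z)$. We place $D_1$ first, and derive each such line from the last line of $D_1$ by renaming, or by repetition if $Z$ is~$Y$. A final contraction gives~$R$.

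\paragraph{Induction.} Let $R$ be $(\Gamma\seq\Delta)^\circ$, for the side formulas $\Gamma,\Delta$ of the induction rule, and let $Y$ be new. We derive $R+B(b,Y)$ for $b=0,\dots,t$ in turn. For $b=0$ we weaken the hypothesis $\seq\ang{B(0,Y)}$, which is permitted because $\forall YB(0,Y)$ is in the antecedent of the conclusion.

For $b<t$, the premise gives a derivation of $R+B(b+1,Y)$ with extra hypotheses $\seq\ang{B(b,Z)}$. As in the case of a cut, we add $R$ to all its lines, obtain each $R+B(b,Z)$ by renaming from the single earlier line $R+B(b,Y)$, and contract at the end. These blocks form a uniform family indexed by $b$, and we concatenate them. Lastly we rename $Y$ to the representative of $\forall YB(t,Y)$.

\medskip

In each case the new table is obtained from the old ones by adding side formulas, replacing lines by uniform derivations padded to equal length, and concatenating. Each link joins two translations of the same sequent at equal values of the parameters. So the result is uniform, as in Section~\ref{sec:uniform}. Each case multiplies the length by at most a polynomial in $N$, and enlarges the required bound on $N$ to another term. As $\cP$ is fixed, all addresses have polynomial length.
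\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:translation}]
Apply Lemma~\ref{lem:long} to the last sequent of $\cP$, taking $N$ to be a large enough term in~$w$. The antecedent is empty, so we obtain a uniform derivation of $\seq\ang{\sigma(w)}$ with no hypotheses. If $\sigma(w)$ is false, this is $\seq\bot$, and we cut with $\bot\seq$.
\end{proof}

\subsection{A consequence and a question}

\Krajicek~\cite{K04} showed that $S^1_2$ does not prove the soundness of implicit EF. We obtain the analogous unconditional statement for every $G_i$.

\begin{corollary}
For $i\ge1$, $S^{i+1}_2$ proves the soundness of $G_i$ but not that of $\imp(G_i)$.
\end{corollary}

\begin{proof}
The first part follows from (A2). By (A4), take $\forall w\,\sigma(w)$ provable in $V^{i+1}_2$ but not in $S^{i+1}_2$. We may assume that $\sigma$ is atomic. The proof of Lemma~\ref{lem:transfer} uses only (A1) and elementary syntax, so it can be formalized in $S^1_2$. By Theorem~\ref{the:translation}, $S^1_2$ thus proves that if $\neg\sigma(w)$, then $\bot$ has an $\imp(G_i)$ proof. So over $S^1_2$ the soundness of $\imp(G_i)$ implies $\forall w\,\sigma(w)$.
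\end{proof}

We do not know whether the first equivalence of Theorem~\ref{the:levels} extends to $i=0$, that is, whether $G_1\le_p\nimp(G_0^*)$. Our treelike proofs pass from one tuple of free variables to the next by discharging a definition, and this needs a quantifier.

\end{document}
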